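\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Four measurements suffice to express any proof of the Kochen-Specker theorem as a state-independent noncontextuality inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proof of the Kochen-Specker theorem can be turned into a noncontextuality inequality that every quantum state violates. The general conversion of Yu, Guo and Tong guarantees a violation of one unit against a classical bound that grows with the size of the proof. In this paper, we show that this growth can be removed, and we determine the smallest bound possible. With logarithmically many ancillary qubits, every proof can be converted to an inequality for the outcomes of four projective measurements, containing only probabilities and two-point correlations, with classical bound $3$ and quantum value $4$ for all states. The conversion is faithful: any system attaining the value $4$ in a full-rank state contains operators that obey all the relations of the original proof. Further ancillas raise the quantum value to any integer while the bound remains $3$. Neither the number of measurements nor the bound can be lowered. The construction rests on a six-qubit Kochen-Specker set consisting of four bases, which settles the open question of whether such a set exists.
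\end{abstract}

\section{Introduction}

The outcomes of quantum measurements cannot be explained by values that exist beforehand and are independent of the measurement context \cite{KS,Bell}. This property, quantum contextuality, can be exhibited logically, by a proof of the Kochen-Specker (KS) theorem, or statistically, by the violation of a noncontextuality inequality. Both methods and their applications are reviewed in \cite{Review}.

A noncontextual hidden variable (NCHV) model gives each observable a single value, whichever compatible observables accompany it. A proof of the KS theorem is a finite set of observables for which no such values respect the algebraic relations among compatible members. Much work has gone into making these proofs small. The least number of rays is 18 \cite{CEG,XCG,BWX}. The least number of orthonormal bases needed to contain all the rays has been harder to find. The 18-ray set has nine complete bases and the 21-ray set of Lison\v{e}k \textit{et al} has seven \cite{LBPC}, while the rays of Mermin's star are covered by five \cite{Mermin93,KP}. Liu \textit{et al} \cite{Liu} found a state-dependent paradox covered by three contexts, and described the existence of a KS set covered by four as a long-standing open question.

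Noncontextuality inequalities express the same conflict through measurable averages. Cabello obtained state-independent inequalities from particular proofs \cite{Cabello08}. Badzi\c{a}g \textit{et al} \cite{BBCP}, and later Yu and Tong \cite{YT}, treated all proofs based on rays. Yu, Guo and Tong \cite{YGT} then showed that every proof, whatever its observables, yields such an inequality. For a proof with $N$ bases or $N$ parity conditions, their inequality, written in terms of probabilities, sets the quantum value $N$ against the classical bound $N-1$. Related work optimizes the inequality for fixed observables \cite{Kleinmann}, allows unsharp measurements \cite{KunjwalSpekkens}, or produces Bell inequalities \cite{Cabello21}. Large violations are known for special families \cite{Amaral}.

The closest results on reducing the number of measurements come from nonlocal games. There, a player can be made to obtain a question by measuring certified qubits, a method called introspection \cite{NW,MNY}. It leads to families of games that have a constant number of questions and an undecidable quantum value \cite{NZ}. Man\v{c}inska \textit{et al} \cite{MSSV} transferred this result to independent set games, which are governed by exclusivity relations of the kind used below. Their constant is unspecified, and they ask for specific values.

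It is therefore natural to ask how few measurements, and how small a classical bound, suffice for an inequality that represents an arbitrary proof of the KS theorem. We show that the answers are four and three, and that the quantum value can be made arbitrarily large at this bound if more measurements are allowed. The inequality retains the whole content of the proof, as that of \cite{YGT} does: its maximal violation forces every algebraic relation of the original observables. The price is a register of ancillary qubits, which we show to be unavoidable in general.

Section 2 states and proves the result, and summarizes the conversion in three steps. Sections 3 and 4 give its consequences for proofs based on rays and on parity arguments. Section 5 concludes.

\section{A general conversion to an inequality with four measurements}

We begin with the definitions. All Hilbert spaces are nonzero and finite-dimensional. Let $\cS=\{A_1,\dots,A_\mu\}$ be a set of observables on $\mathbb{C}^d$, covered by measurement contexts $\cS_1,\dots,\cS_L$. A \emph{solution} of $\cS$ is a family of Hermitian operators $A'_1,\dots,A'_\mu$, on any Hilbert space, that commute within each context and satisfy every polynomial relation satisfied by the original observables of that context. Let $O_\lambda$ be the joint spectrum of $\cS_\lambda$. A finite set is the common zero set of the polynomials vanishing on it, so these relations say exactly that the joint spectrum of the primed operators lies in $O_\lambda$. The set $\cS$ is a proof of the KS theorem if it has no one-dimensional solution. The function in the existence proof of \cite{YGT} is $F=-\sum r^2$, where $r$ runs over generators of the relations. It vanishes as an operator precisely on solutions, and this is the property we shall preserve.

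A \emph{scheme} consists of disjoint finite sets $X_1,\dots,X_n$, called measurements, and a symmetric relation $x\perp y$ between distinct elements, called exclusivity. The elements are called outcomes, and distinct outcomes of one measurement are always exclusive. A \emph{realization} is a family of projectors $P_x$, possibly zero, such that
\begin{equation}
\sum_{x\in X_m}P_x=1\quad(m=1,\dots,n),\qquad P_xP_y=0\quad\text{if }x\perp y .
\end{equation}
We often use the following consequence. If two functions $f$ and $g$ on $X_m\times X_{m'}$ agree on all nonexclusive pairs, then
\begin{equation}
\sum_{x,y}f(x,y)P_xP_y=\sum_{x,y}g(x,y)P_xP_y .
\label{rule}
\end{equation}

Each scheme has an inequality of a standard form \cite{YT,CSW,Cabello16}. Regard the $P_x$ as $\{0,1\}$-valued observables, of which exclusive ones are compatible, and let $b$ be the largest number of pairwise nonexclusive outcomes. Every NCHV model obeys
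\begin{equation}
\langle I\rangle=\sum_x\langle P_x\rangle-2\sum_{\{x,y\}:\,x\perp y}\langle P_xP_y\rangle\le b .
\label{ineq}
\end{equation}
Indeed, if two exclusive outcomes both have the value $1$, resetting one of them to $0$ increases $I$. The maximum over all value assignments is therefore $b$. No sum or product rule is assumed here. For arbitrary projectors that commute whenever they are exclusive, we have
\begin{equation}
I=n-\sum_{m=1}^n\Big(\sum_{x\in X_m}P_x-1\Big)^2-2\sum{}'\,P_xP_y ,
\label{sos}
\end{equation}
where the last sum runs over exclusive pairs from different measurements. Every subtracted term is positive semidefinite. A realization thus gives $\langle I\rangle=n$ for all states. Conversely, projectors that give $\langle I\rangle=n$ in one full-rank state form a realization. As in \cite{Liu}, $n$ counts the complete measurements that contain all the events. The correlations in (\ref{ineq}) also involve compatible pairs taken from two different measurements.

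The set $\cS$ itself defines a scheme $\Sigma(\cS)$, as in the usual passage from a game to a graph \cite{MRV}. Its measurements are disjoint copies of $O_1,\dots,O_L$, and two outcomes are exclusive if they give different values to a common observable. The joint spectral projectors of a solution form a realization. Conversely, given a realization, put $A'=\sum_{x\in O_\lambda}x(A)P_x$ for $A\in\cS_\lambda$. By (\ref{rule}) this does not depend on $\lambda$, and so it defines a solution. We can now state the result.

\begin{theorem}
Let $\cS$ be a proof of the KS theorem on $\mathbb{C}^d$ with $L$ contexts, and let $s=\max\{1,\lceil\log_2L\rceil-2\}$. One can construct a scheme with four measurements whose inequality has the following two properties.
\begin{itemize}
\item[(i)] The NCHV bound is $\langle I\rangle\le3$, and a realization on $\mathbb{C}^d$ together with $6s$ qubits gives $\langle I\rangle=4$ for all states.
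\item[(ii)] Suppose that projectors in dimension $D$, commuting whenever they are exclusive, give $\langle I\rangle=4$ in a full-rank state. Then they determine a solution of $\cS$ in dimension $D/64^s$. For the realization in (i), this solution is $\cS$ itself.
\end{itemize}
Moreover, the following statements hold.
\begin{itemize}
\item[(iii)] For every integer $K\ge4$ there is a scheme with NCHV bound $3$ and state-independent quantum value $K$, realized with $6\lceil43\ln K\rceil$ further qubits. Attaining $K$ in a full-rank state again determines a solution of $\cS$.
\item[(iv)] Any scheme with a realization that violates (\ref{ineq}) has $n\ge4$ and $b\ge3$. If $b=3$, the realization has dimension at least $17$.
\end{itemize}
\end{theorem}

The proof has three parts. We construct four bases with $b=3$, show that their orthogonality relations force a six-qubit structure on every realization, and use that structure to select the contexts of $\cS$.

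\paragraph{Four bases on a tetrahedron.}
All arithmetic on bits is modulo $2$. For a bit $v$ and a triple of bits $u$, define the three-qubit state
\begin{equation}
|v,u\rangle=\frac1{\sqrt8}\sum_{z\in\{0,1\}^3}(-1)^{v(z_1z_2+z_1z_3+z_2z_3)+u\cdot z}\,|z\rangle .
\label{states}
\end{equation}
The eight states with a fixed parity $u_1+u_2+u_3=\delta$ form an orthonormal basis. Those with equal $v$ are orthogonal because they differ by a nontrivial character. Those with different $v$ are orthogonal because $|v,u\rangle$ is an eigenvector of $\sigma_x\otimes\sigma_x\otimes\sigma_x$ with eigenvalue $(-1)^{v+\delta}$.

Place a qubit on each of the six edges of a tetrahedron with vertices $1,2,3,4$. From now on, $i,j,k,l$ denote these vertices in any order, $ij=ji$ is an edge, and $F_i=\{jk,jl,kl\}$ is the face opposite to $i$. Put
\[
\delta_1=\delta_2=\delta_3=0,\qquad\delta_4=1 .
\]
The measurement $\cM_i$ reads the three qubits that meet at $i$ in the computational basis, and measures the face $F_i$ in the basis (\ref{states}) of parity $\delta_i$. Its 64 outcomes $\alpha$ correspond to the vectors
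\begin{equation}
|\alpha\rangle=|q_{ij},q_{ik},q_{il}\rangle\otimes|v,u\rangle_{F_i},\qquad\sum_{e\in F_i}u_e=\delta_i .
\label{rays}
\end{equation}

Take $\alpha=(q,v,u)\in\cM_i$ and $\beta=(q',v',u')\in\cM_j$. If $q_{ij}\ne q'_{ij}$, the two vectors have disjoint supports. Otherwise their supports share exactly two computational basis states, which differ on the edge $kl$. Comparing the relative signs of these two states, we find that $|\langle\alpha|\beta\rangle|=1/4$ if
\begin{equation}
q_{ij}=q'_{ij},\qquad u_{kl}+v\,(q'_{jk}+q'_{jl})=u'_{kl}+v'(q_{ik}+q_{il}),
\label{edge}
\end{equation}
and that $\langle\alpha|\beta\rangle=0$ otherwise. The \emph{tetrahedron scheme} has the measurements $\cM_1,\dots,\cM_4$, with orthogonality as its exclusivity relation.

\begin{lemma}\label{four}
The tetrahedron scheme has no four pairwise nonexclusive outcomes.
\end{lemma}

\begin{proof}
Four such outcomes would come one from each measurement. By (\ref{edge}), they would define a single bit $q_e$ on every edge. For $F_i=\{e,e',e''\}$, put $w^i_e=u_e+v(q_{e'}+q_{e''})$, with $u$ and $v$ taken from the outcome of $\cM_i$. Then $\sum_{e\in F_i}w^i_e=\delta_i$, since each $q$ occurs twice. Every edge lies in two faces, and (\ref{edge}) says that its two values $w^i_e$ agree. Summing over the faces gives $0=\sum_i\delta_i=1$, a contradiction.
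\end{proof}

\paragraph{The structure forced by the four bases.}
Call an outcome of $\cM_i$ \emph{plain} if its three bits $q$ are zero. By (\ref{edge}), plain outcomes of $\cM_i$ and $\cM_j$ are nonexclusive exactly when their bits $u_{kl}$ agree. The next lemma finds, in an arbitrary realization, a projector that behaves like the projector onto $|000000\rangle$.

\begin{lemma}\label{rigid}
Every realization $\{P_\alpha\}$ of the tetrahedron scheme in dimension $D$ determines a projector $\Pi$ of rank $D/64$ such that, for all plain $\alpha$,
\begin{equation}
\Pi P_\alpha\Pi=\tfrac18\Pi,\qquad P_\alpha\Pi P_\alpha=\tfrac18P_\alpha ,
\label{iso}
\end{equation}
and, for all nonexclusive plain outcomes $\alpha,\beta$ of different measurements,
\begin{equation}
P_\alpha\Pi P_\beta=\tfrac12P_\alpha P_\beta .
\label{flat}
\end{equation}
\end{lemma}

\begin{proof}
For a bit-valued function $f$ on one measurement, write $[f]=\sum_\alpha(-1)^{f(\alpha)}P_\alpha$. These operators are Hermitian and square to $1$, and those belonging to one measurement commute. On $\cM_i$, write $v_i$ for the bit $v$ and put $\tau_i=q_{ij}+q_{ik}+q_{il}$. Define
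\[
Q_{ij}=[q_{ij}],\qquad V_i=[v_i],\qquad U^i_e=[u_e],\qquad T_i=[\tau_i]=Q_{ij}Q_{ik}Q_{il}.
\]
By (\ref{rule}), $\cM_i$ and $\cM_j$ give the same operator $Q_{ij}$.

\emph{Step 1: an operator identity.} Fix a bit $\sigma$. For pairs of bits $a=(\tau,v)$ and $a'=(\tau',v')$, put $\theta(a)=\tau(v+\sigma)$ and $\omega(a,a')=\tau v'+v\tau'$. Then
\begin{equation}
\theta(a+a')=\theta(a)+\theta(a')+\omega(a,a'),\qquad
\sum_a(-1)^{\theta(a)+\omega(a,a')}=2(-1)^{\theta(a')} .
\label{gauss}
\end{equation}
The second formula follows from the first, because $\theta$ equals $1$ at exactly one point. On $\cM_i$, define the functions $a_i=(\tau_i,v_i)$ and $y_{ij}=u_{kl}+(v_i+\sigma)q_{ij}$. The order of the indices matters for $y$, since $y_{ji}$ is a function on $\cM_j$. Equations (\ref{rays}) and (\ref{edge}) give
\begin{align}
&y_{ij}+y_{ik}+y_{il}=\delta_i+\theta(a_i),\label{vertex}\\
&\varepsilon_{ij}:=y_{ij}+y_{ji}+\omega(a_i,a_j)=0\quad\text{on nonexclusive pairs.}\label{eps}
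\end{align}

Fix $i$, and let $E_a$ be the sum of the projectors of $\cM_i$ with $a_i=a$. For each $j\ne i$, let $B_j(a)=[y_{ji}+\omega(a,a_j)]$, an operator belonging to $\cM_j$. We claim that, for every order of $j,k,l$,
\begin{equation}
B_j(a)B_k(a)B_l(a)=(-1)^{\delta_i+\theta(a)}(2E_a-1).
\label{key}
\end{equation}
Let $C_a$ be the left-hand side multiplied by $(-1)^{\delta_i+\theta(a)}$. By (\ref{rule}) and (\ref{eps}), $E_aB_j(a)=E_a[y_{ij}]$. This operator is Hermitian, so $E_a$ commutes with $B_j(a)$. The same holds for $k$ and $l$. The unitary $C_a$ therefore commutes with $E_a$, and (\ref{vertex}) gives $E_aC_a=E_a$.

Now expand $\sum_aC_a$ in the products $P_\beta P_\gamma P_\eta$, with $\beta\in\cM_j$, $\gamma\in\cM_k$ and $\eta\in\cM_l$. By (\ref{gauss}) and (\ref{vertex}), the coefficient is
\[
2(-1)^{\delta_i+y_{ji}+y_{ki}+y_{li}+\theta(a_j+a_k+a_l)}
=-2(-1)^{\varepsilon_{jk}+\varepsilon_{kl}+\varepsilon_{jl}} .
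\]
In a nonzero product, $\varepsilon_{jk}=\varepsilon_{kl}=0$. The remaining coefficient does not depend on $\gamma$, so we may sum over $\gamma$ and obtain
\[
\sum_aC_a=-2\sum_{\beta,\eta}(-1)^{\varepsilon_{jl}}P_\beta P_\eta=-2 .
\]
Put $\Delta_a=C_a+1-2E_a=(C_a+1)(1-E_a)$. Then $\sum_a\Delta_a=-2+4-2=0$, and unitarity of $C_a$ gives $\Delta_a^\dagger\Delta_a=\Delta_a+\Delta_a^\dagger$. Hence $\sum_a\Delta_a^\dagger\Delta_a=0$. Every $\Delta_a$ vanishes, which proves (\ref{key}).

\emph{Step 2: the six operators $Q_e$ commute.} From here on, $B_j(a)$ refers to $\sigma=0$. Changing $\sigma$ to $1$ multiplies $B_j(a)$ by $Q_{ij}$, and multiplies the right-hand side of (\ref{key}) by $(-1)^\tau$. Omitting the argument $a=(\tau,v)$, we get
\[
B_jQ_{ij}\,B_kQ_{ik}\,Q_{il}B_l=(-1)^\tau B_jB_kB_l .
\]
Cancelling $B_j$ and $B_l$ and rearranging yields
\begin{equation}
B_k(a)\,Q_{ij}\,B_k(a)=(-1)^\tau Q_{ik}Q_{il}.
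\label{conj}
\end{equation}
The same holds with $j$ and $l$ exchanged, and $B_k(a)$ commutes with $Q_{ik}$. Conjugation by $B_k(a)B_k(0)=V_k^\tau T_k^v$ thus sends $Q_{ij}$ to $(-1)^\tau Q_{ij}$. In other words, for every edge $ij\in F_k$, the operator $Q_{ij}$ anticommutes with $V_k$ and commutes with $T_k=Q_{ik}Q_{jk}Q_{kl}$. It also commutes with $Q_{ik}$ and $Q_{jk}$, since it shares a measurement with each of them. It therefore commutes with $Q_{kl}$.

\emph{Step 3: the action of $U^k_e$.} We have $U^k_{jl}=B_k(0)R$, where
\[
R=[v_kq_{ik}]=\tfrac12(1+Q_{ik})+\tfrac12(1-Q_{ik})V_k .
\]
By step 2, conjugation by $R$ multiplies each $Q_e$ with $e\in F_k$ by $Q_{ik}$. Next, $B_k(0)B_j(0)B_l(0)=\pm(2E_0-1)$ by (\ref{key}), and both $B_j(0)$ and $B_l(0)$ commute with $Q_{jl}$. The operator $2E_0-1$ equals $V_i$ where $T_i=1$, and equals $-1$ where $T_i=-1$. Therefore
\[
B_k(0)Q_{jl}B_k(0)=(2E_0-1)Q_{jl}(2E_0-1)=-T_iQ_{jl}.
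\]
Together with (\ref{conj}), this shows that conjugation by $U^k_{jl}$ acts on the face $F_k$ as
\begin{equation}
Q_{ij}\leftrightarrow Q_{il},\qquad Q_{jl}\mapsto-Q_{ij}Q_{il}Q_{jl}.
\label{action}
\end{equation}

\emph{Step 4: the projector $\Pi$.} For $z\in\{0,1\}^6$, let $\mathcal{H}_z$ be the joint eigenspace with $Q_e=(-1)^{z_e}$, and let $\Pi$ project onto $\mathcal{H}_0$. Let $\Gamma_i$ consist of the eight operators $1$, $V_i$, $U^i_e$ and $V_iU^i_e$, where $e\in F_i$. They permute the spaces $\mathcal{H}_z$ and leave the bits outside $F_i$ unchanged. The operator $V_i$ flips all three bits on $F_i$. If these bits are zero, then $U^i_e$ flips only $z_e$, by (\ref{action}). The members of $\Gamma_i$ thus carry the pattern $000$ on $F_i$ to each of the eight patterns exactly once. Since the faces cover all edges, the 64 spaces $\mathcal{H}_z$ have equal dimension, and $\Pi$ has rank $D/64$.

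Let $Z_i$ be the sum of the projectors of the plain outcomes of $\cM_i$. For plain $\alpha\in\cM_i$, let $g(\alpha)=\pm1$ be the coefficient of $P_\alpha$ in $g\in\Gamma_i$. Then
\[
Z_i=\sum_{g\in\Gamma_i}g\Pi g,\qquad P_\alpha=\frac18Z_i\sum_{g\in\Gamma_i}g(\alpha)\,g .
\]
The first formula was just shown. The second holds because the sum has the value $(1+(-1)^{v+v'})(1+\sum_e(-1)^{u_e+u'_e})$ on a plain outcome with bits $v',u'$, which is $8$ for $\alpha$ and $0$ for the others. Since $\Pi g\Pi=0$ for $g\ne1$, we get $\Pi P_\alpha\Pi=\Pi/8$. Also $P_\alpha=P_\alpha Z_iP_\alpha=8P_\alpha\Pi P_\alpha$. This proves (\ref{iso}).

Finally, let $\alpha\in\cM_i$ and $\beta\in\cM_j$ be plain, with equal bits $u_{kl}$. We have $Z_iZ_j=\Pi+\Pi'$, where $\Pi'$ projects onto the eigenspace in which only $z_{kl}$ equals $1$. Equation (\ref{rule}) gives $Z_iU^i_{kl}Z_j=Z_iU^j_{kl}Z_j$. Both $U^i_{kl}$ and $U^j_{kl}$ map the range of $\Pi$ onto that of $\Pi'$, on which $Z_i$ is the identity. Multiplying by $\Pi$ on the right therefore gives $U^i_{kl}\Pi=U^j_{kl}\Pi$, and so $\Pi'=U^i_{kl}\Pi U^j_{kl}$. It follows that $P_\alpha\Pi'P_\beta=P_\alpha\Pi P_\beta$. Hence $P_\alpha P_\beta=P_\alpha Z_iZ_jP_\beta=2P_\alpha\Pi P_\beta$, which is (\ref{flat}).
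\end{proof}

\paragraph{Reducing the number of measurements.}
We now let the outcome on the tetrahedron decide which measurement is performed on another system. This is the idea of introspection \cite{NW,MNY,NZ}. Lemma \ref{rigid} allows us to use it without any separate measurements for certifying the ancillas.

\begin{lemma}\label{reduce}
From a scheme $\Sigma$ with $8r$ measurements one can construct a scheme $\Sigma'$ with $3r+1$ measurements, with the following properties. Each realization of $\Sigma$ in dimension $d$ gives a realization of $\Sigma'$ in dimension $64d$. Each realization of $\Sigma'$ in dimension $D$ gives a realization of $\Sigma$ in dimension $D/64$, and this map undoes the first. If $r=1$, then $\Sigma'$ has $b\le3$.
\end{lemma}

\begin{proof}
Each face contains one edge from each of the pairs $\{14,23\}$, $\{24,13\}$ and $\{34,12\}$. List the bits $u_e$ in this order. Every outcome $\alpha$ of $\cM_1$, $\cM_2$ or $\cM_3$ then receives one of eight labels
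\[
c(\alpha)=(v,u_1,u_2,u_3),\qquad u_1+u_2+u_3=0 .
\]
Let $\alpha_i(c)$ be the plain outcome of $\cM_i$ with label $c$. If $\{i,j,t\}=\{1,2,3\}$, the faces $F_i$ and $F_j$ share the edge $t4$. Hence $\alpha_i(c)$ and $\alpha_j(c')$ are nonexclusive exactly when $u_t=u'_t$.

Index the measurements of $\Sigma$ as $X_{c,m}$, where $c$ is a label and $1\le m\le r$. The scheme $\Sigma'$ consists of $\cM_4$ and the $3r$ measurements
\begin{equation}
X'_{i,m}=\{(\alpha,x):\ \alpha\in\cM_i,\ x\in X_{c(\alpha),m}\},\qquad i=1,2,3 .
\label{new}
\end{equation}
Two outcomes are exclusive if their tetrahedron parts are exclusive, or if both have parts in $\Sigma$ and these are exclusive. For $r=1$, Lemma \ref{four} gives $b\le3$. A realization $\{P_x\}$ of $\Sigma$ gives the realization of $\Sigma'$ with the projectors
\begin{equation}
|\alpha\rangle\langle\alpha|\otimes P_x\quad\text{for }(\alpha,x)\in X'_{i,m},\qquad
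|\alpha\rangle\langle\alpha|\otimes1\quad\text{for }\alpha\in\cM_4 .
\label{honest}
\end{equation}

Conversely, take any realization of $\Sigma'$, and denote the projector of $(\alpha,x)$ by $G_{\alpha,x}$. Nonexclusive outcomes of $X'_{i,m}$ and $X'_{i,m'}$ have the same $\alpha$. By (\ref{rule}), the projector $P_\alpha=\sum_{x\in X_{c(\alpha),m}}G_{\alpha,x}$ is therefore independent of $m$. These projectors and those of $\cM_4$ realize the tetrahedron scheme, so Lemma \ref{rigid} supplies $\Pi$. By (\ref{iso}), for plain $\alpha$ the operator $\sqrt8\,P_\alpha\Pi$ maps the range of $\Pi$ unitarily onto that of $P_\alpha$. For each $i$, $c$ and $m$, the operators
\begin{equation}
P^{(i)}_x=8\,\Pi\,G_{\alpha_i(c),x}\,\Pi,\qquad x\in X_{c,m},
\label{extract}
\end{equation}
thus form a projective measurement on the range of $\Pi$.

Suppose that $x\in X_{c,m}$ and $y\in X_{c',m'}$ are exclusive, and that $\alpha=\alpha_i(c)$ and $\beta=\alpha_j(c')$ are nonexclusive, with $i\ne j$. Equation (\ref{flat}) gives
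\begin{equation}
P^{(i)}_xP^{(j)}_y=64\,\Pi G_{\alpha,x}\,P_\alpha\Pi P_\beta\,G_{\beta,y}\Pi
=32\,\Pi G_{\alpha,x}G_{\beta,y}\Pi=0 .
\label{orth}
\end{equation}
If $x\ne y$ belong to the same measurement, then $c=c'$ and (\ref{orth}) holds for all $i\ne j$. Hence $P^{(i)}_x=P^{(i)}_xP^{(j)}_x=P^{(j)}_x$, and the superscript can be dropped. For a general exclusive pair, note that two triples of even parity agree in at least one position $t$. Taking $i,j$ to be the other two indices in (\ref{orth}) gives $P_xP_y=0$. So (\ref{extract}) is a realization of $\Sigma$.

For the realization (\ref{honest}), $\Pi=|000000\rangle\langle000000|\otimes1$, and (\ref{extract}) returns the original projectors.
\end{proof}

\begin{proof}[Proof of the theorem]
Adding a measurement with a single outcome, exclusive to nothing, does not change the realizations of a scheme. Pad $\Sigma(\cS)$ in this way to $2^{s+2}$ measurements. Since $3r+1\le4r$, Lemma \ref{reduce} followed by padding halves the number of measurements. After $s$ applications, the last with $r=1$, there are four measurements and $b\le3$. The realization of $\Sigma(\cS)$ given by $\cS$ has gained $6s$ qubits. This proves (i). Statement (ii) follows from (\ref{sos}) and $s$ applications of (\ref{extract}).

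For (iii), we use a perfect hash family, obtained by the usual counting argument \cite{FK}. Let $N=\lceil43\ln K\rceil$, and choose maps $h_1,\dots,h_N$ from $\{1,\dots,K\}$ to $\{1,2,3,4\}$ independently and uniformly. One such map is injective on a given four-element set with probability $4!/4^4=3/32$. Since
\[
\binom K4\Big(\frac{29}{32}\Big)^N<K^4e^{-3N/32}\le1,
\]
the maps can be chosen so that every four-element set is mapped injectively by at least one of them.

Define a scheme with $K$ measurements as follows. An outcome of the $m$-th measurement is a tuple $(m;x,\alpha_1,\dots,\alpha_N)$, where $x$ is an outcome of measurement number $\min\{m,4\}$ of the scheme in (i), and $\alpha_p\in\cM_{h_p(m)}$. Two tuples are exclusive if their entries $x$, or their entries $\alpha_p$ for some $p$, are exclusive. Tensor products give a realization with $6N$ further qubits. Four pairwise nonexclusive tuples would belong to four different measurements, and some $h_p$ would be injective on these. Their entries $\alpha_p$ would contradict Lemma \ref{four}. Hence $b\le3$. In any realization, summing the first four measurements over $\alpha_1,\dots,\alpha_N$ gives a realization of the scheme in (i), and thus a solution of $\cS$.

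For (iv), any three measurements of a realization satisfy $\sum_{x,y,z}P_xP_yP_zP_x=1$. A nonzero term provides three pairwise nonexclusive outcomes. The same argument applies to one or two measurements, so $b\ge\min\{n,3\}$. A violation means $n>b$, which forces $n\ge4$ and $b\ge3$.

For the dimension bound we adapt Rosenfeld's trace argument \cite{Rosenfeld}. Let $b=3<n$, and let $\psi$ be a unit vector in the range of some $P_x$ with $x\in X_4$. Let $M$ be the sum of the projectors $P_y$ with $y\in X_1\cup X_2\cup X_3$ and $P_y\psi\ne0$. Then $M\ge0$ and $M\psi=3\psi$. None of these outcomes $y$ is exclusive to $x$, so any three of them include an exclusive pair. Expanding the powers of $M$ gives
\[
\Tr\,[M(M-1)(M-2)]=\sum_{y,y',y''\ \text{distinct}}\Tr(P_yP_{y'}P_{y''})=0 .
\]
The polynomial $t(t-1)(t-2)$ equals $6$ at $t=3$, and is at least $-2/(3\sqrt3)$ for $t\ge0$. The dimension $D$ therefore satisfies $D-1\ge9\sqrt3>15$, that is, $D\ge17$.
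\end{proof}

In practice, the conversion consists of three steps.
\\1) List the joint eigenvalues of each context of $\cS$ to form the scheme $\Sigma(\cS)$, and pad it to $2^{s+2}$ measurements.
\\2) Attach six qubits and form the measurements (\ref{new}), with the projectors (\ref{honest}). Pad and repeat until four measurements remain.
\\3) Write down the inequality
\begin{equation}
\sum_x\langle P_x\rangle-2\sum_{\{x,y\}:\,x\perp y}\langle P_xP_y\rangle\le3 ,
\label{final}
\end{equation}
whose left-hand side equals $4$ in every quantum state.

The two ingredients play different roles. The bound $3$ comes from Lemma \ref{four} and would hold for any input set. It is statement (ii) that makes (\ref{final}) an inequality for the given proof: the value $4$ is attainable in a full-rank state exactly in the dimensions $64^sd'$ for which $\cS$ has a solution of dimension $d'$.

\section{Application to proofs based on rays}

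A set of rays proves the KS theorem if one cannot give the value $1$ to exactly one ray in each complete basis without giving it to two orthogonal rays. If the set has $N$ complete bases, we may start directly from the scheme whose measurements are these bases and whose exclusivity is orthogonality. A ray lying in several bases is listed once for each, and (\ref{rule}) forces its copies to have the same projector. The inequalities of \cite{YT,YGT} have classical bound $N-1$ and quantum value $N$. Our conversion applies with $L=N$, and replaces these numbers by $3$ and $4$. For the 21-ray set \cite{LBPC}, six ancillary qubits change the ratio from $7/6$ to $4/3$. For the 18-ray set \cite{CEG}, twelve qubits change it from $9/8$ to $4/3$. By (iii), either ratio can be raised to $K/3$ for any integer $K\ge4$.

The vectors (\ref{rays}) are themselves a proof based on rays. They give 256 distinct rays in $\mathbb{R}^{64}$, each with eight nonzero components $\pm1/\sqrt8$. By Lemma \ref{four}, they form a KS set covered by four bases, and by (iv) three bases never suffice. This answers the question recorded in \cite{Liu}.

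Taking one ray as the state turns a KS set into a Greenberger-Horne-Zeilinger-type paradox \cite{XCG}. Since all nonzero overlaps between different bases have modulus $1/4$, a ray of $\cM_4$ is nonorthogonal to exactly 16 rays of each other basis. The probabilities in each group of 16 sum to one, but no three rays from different groups are pairwise nonorthogonal. This is a three-context paradox with 48 events. The paradox of \cite{Liu} has 57, and it was left open there whether fewer are possible.

The construction also bears on Erd\H{o}s's problem on nearly orthogonal lines. Rosenfeld proved that if any three lines of a family in $\mathbb{R}^D$ include an orthogonal pair, then the family has at most $2D$ members \cite{Rosenfeld}. Alon and Szegedy used random tensor products to obtain superlinear families when three is replaced by a large constant \cite{AS}. If we omit the entry $x$ in the proof of (iii), we obtain $K$ bases of $\mathbb{R}^D$, with $D=64^{\lceil43\ln K\rceil}\le64K^{179}$, in which any four lines include an orthogonal pair. The $KD$ lines are distinct, because any two indices are separated by some $h_p$. Superlinear growth therefore begins already at four.

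\section{Application to proofs based on parity arguments}

A parity proof consists of $\{-1,1\}$-valued observables and $N$ conditions
\begin{equation}
\prod_{A\in\cS_\lambda}A=\kappa_\lambda,\qquad\kappa_\lambda=\pm1,\quad\lambda=1,\dots,N,
\label{parity}
\end{equation}
which operators can satisfy but numbers cannot. The inequality of \cite{YGT} is equivalent to the statement that the probabilities of satisfying the conditions sum to at most $N-1$, against the quantum value $N$. To convert the proof, let the $\lambda$-th measurement consist of all sign assignments that satisfy the $\lambda$-th condition. Two assignments are exclusive if they disagree on a common observable. As for $\Sigma(\cS)$, the realizations of this scheme correspond to the operator solutions of (\ref{parity}), that is, Hermitian operators that square to $1$, commute within each context and satisfy the conditions. For $N\le8$, a single use of Lemma \ref{reduce} suffices. The Mermin-Peres square \cite{Peres90,Mermin90} thus gives an inequality (\ref{final}) on eight qubits, and Mermin's star gives one on nine.

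Arkhipov showed that if each observable lies in exactly two contexts, a parity proof requires a nonplanar arrangement of contexts, and hence at least five of them \cite{Arkhipov}. The proof of Lemma \ref{four} is a parity argument on the tetrahedron, which is planar. There is no conflict, because the bit $w^i_e$ is not determined by the outcome of $\cM_i$. It depends also on the bits $q$ found by the other measurements.

The conversion of (\ref{parity}) is an algorithm that uses only the conditions, and needs no solution as input. Slofstra proved that no algorithm decides whether the nonlocal game associated with such a system has a perfect finite-dimensional strategy \cite{Slofstra}. By the theorem of Cleve and Mittal, such a strategy exists if and only if the system has a finite-dimensional operator solution \cite{CM}. Lemma \ref{reduce} now shows that \emph{it is undecidable whether a scheme with four measurements has a realization}. A scheme with three measurements, in contrast, has a realization exactly when it has three pairwise nonexclusive outcomes, by the proof of (iv).

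This can be restated for the quantum independence number $\alpha_q$ of a graph \cite{MR}. By definition, $\alpha_q\ge t$ if there are $t$ projective measurements $\{P^m_x\}_x$, with outcomes in the vertex set, such that $P^m_xP^{m'}_y=0$ whenever $m\ne m'$ and $x,y$ are equal or adjacent. For the exclusivity graph of a scheme with four measurements, a realization clearly gives $\alpha_q\ge4$. Conversely, if $\alpha_q\ge4$, the operators $P_x=\sum_{m=1}^4P^m_x$ are projectors, are orthogonal on exclusive pairs, and sum to $4$. Each of the four measurements contributes at most the identity to this sum, so the $P_x$ form a realization. Thus the condition $\alpha_q\ge4$ is undecidable, even for graphs with independence number at most three. This identifies the least value of $t$ for the exact version of the question raised in \cite{MSSV}. We make no claim about the version with a constant gap studied there.

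\section{Conclusions}

Every proof of the KS theorem, with any observables and any number of contexts, can be represented by a state-independent noncontextuality inequality with four complete measurements and classical bound three. Both numbers are optimal. The maximal violation forces all the relations of the proof, and further measurements make the quantum value arbitrarily large without changing the bound. The underlying set of four bases also shows that the least number of bases covering a KS set is exactly four.

In comparison with the conversions of \cite{BBCP,YT,YGT}, neither the classical bound nor the ratio of violation depends on the size of the proof, and only two-point correlations occur for every kind of proof. Those conversions, however, act on the original system, whereas ours adds qubits. Statement (iv) shows that some enlargement is necessary in every dimension below 17. The least dimension of a KS set covered by four bases lies between 17 and 64, and we have not determined it. Our inequalities also contain many correlation terms, and statement (ii) concerns exact maximal violation. Their tolerance to experimental imperfections remains to be studied.

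\end{document}
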